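\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Decidability of First-Order Separation over Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that first-order separability of regular tree languages is decidable.
Given two sentences of monadic second-order logic, one can determine whether some
first-order sentence, which may use the edges of the tree but no descendant order,
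holds in all tree models of the first and in no tree model of the second. The trees
may be finite or infinite, directed or undirected, and of arbitrary degree. On ranked
trees this solves the separation problem for locally threshold testable languages.
The proof uses annotations resembling those of Blumensath, Otto and Weyer for the
boundedness problem.

As consequences, we can decide first-order definability for regular languages of
infinite trees, and first-order separability for the two-way $\mu$-calculus with the
global modality. For automata on words or binary trees, the separation problem is
\textsc{coNP}-complete.
\end{abstract}

\maketitle

\section{Introduction}

Monadic second-order logic ($\MSO$) and the fixed-point logics contained in it can
describe global features of a tree, such as reachability, well-foundedness, or the
parity of the length of a path. First-order logic ($\FO$) over the edge relations can
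only inspect neighbourhoods of bounded radius and count them up to a threshold.
Whether a given specification really needs the stronger logic can be asked in two
ways:
(a) is a given $\MSO$-sentence equivalent to a first-order sentence
(\emph{definability});
(b) given two $\MSO$-sentences, is there a first-order sentence that follows from the
first and contradicts the second (\emph{separability})?
Question~(a) is the special case of~(b) in which the second sentence is the negation
of the first.

On words and ranked trees, the first-order definable languages are the
\emph{locally threshold testable} ones. Benedikt and Segoufin~\cite{BS} proved that
(a) is decidable for finite rooted trees, both ranked and unordered. Place and
Segoufin~\cite{PS} obtained the corresponding result for locally testable tree
languages. Both proofs rest on the invariance of a definable language under certain
rearrangements of a tree. This gives no direct access to~(b), because separable
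languages need not have any such invariance. For words, (b) was solved by Place, van
Rooijen and Zeitoun~\cite{PRZ}, with a doubly exponential space upper bound and a
\textsc{coNP} lower bound.

For regular tree languages, separation is understood for only a few classes of
separators. It is decidable for piecewise testable languages~\cite{GS}, for
deterministic and game automata~\cite{CS}, and for basic modal logic~\cite{JK}; the
last result extends a definability theorem of Otto~\cite{Otto99}. It is undecidable
for deterministic tree-walking automata~\cite{Boj17}. To our knowledge, (b) has
remained open even for finite binary trees, and so has (a) for infinite trees.

The obstacle is easy to describe. Two words that look alike up to a large radius can
be made to look alike up to any radius by pumping suitable factors. Pumping a path in
a tree also copies the subtrees that hang off this path. These subtrees agree only
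near their roots, so they have to be pumped in turn. This process need not terminate,
and it keeps creating neighbourhoods in one tree that must then be reproduced in the
other.

We overcome this with annotations resembling those that Blumensath, Otto and Weyer~\cite{BOW} introduced
for a different purpose, namely to decide whether a fixed-point induction over trees
is bounded. They do not record the unboundedly many stages of an induction. They
annotate the tree with tiles from a finite set, let each vertex read off its own
locally consistent \emph{sections}, and give up the requirement that these sections
fit together globally. What remains is a boundedness question for a finite automaton.
We treat the unboundedly many matchings between neighbourhoods of two trees in a similar way, with the radius in the role of the number of stages. In our setting two
sections at a time suffice, and the resulting boundedness question is answered by a
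finite game. Thus we use the terminology and the boundedness viewpoint of~\cite{BOW}, but neither its theorems nor the
results on weighted automata behind them. For the counting of neighbourhoods we use
Parikh images and Presburger arithmetic, as was done for words in~\cite{Boj07,PRZ}.

We show that (b), and hence (a), is decidable over all trees. In particular, the
following problems are decidable:
\begin{itemize}
\item[--] separability of regular languages of finite ranked trees by a locally
  threshold testable language;
\item[--] first-order definability and separability for regular languages of
  infinite trees;
\item[--] first-order definability, over trees, of the least fixed point of an
  $\MSO$-formula;
\item[--] first-order definability and separability, over arbitrary structures, for
  the two-way $\mu$-calculus with the global modality, and for guarded fixed-point
  logic with relations of arity at most two.
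\end{itemize}
We also determine the complexity for automata on binary trees, which at the same time
closes the gap left for words in~\cite{PRZ}.

The paper has three parts. Part~I, consisting of
Sections~\ref{sec:tiles}--\ref{sec:decision}, characterises inseparability by finite
certificates and proves the main theorem. Part~II, consisting of
Sections~\ref{sec:languages} and~\ref{sec:modal}, derives the consequences listed
above. Part~III, Section~\ref{sec:complexity}, deals with complexity.

\section{Preliminaries}

Vocabularies are finite and consist of unary and binary relation symbols. A structure
is a \emph{forest} if its Gaifman graph is acyclic, and a \emph{tree} if this graph
is also connected. Distances and balls refer to the Gaifman graph. An \emph{arc at~$u$}
is a pair $(u,v)$ of distinct adjacent vertices. The \emph{type} of a vertex is the
set of atoms $Px$ and $Rxx$ that it satisfies. The \emph{type} of an arc is the
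non-empty set of atoms $Rxy$ and $Ryx$ that it satisfies.

\begin{defi}
A sentence~$\chi$ \emph{separates} $\phi_1$ from~$\phi_2$ over a class~$\cC$ if,
over~$\cC$, $\phi_1$ implies~$\chi$ and $\phi_2$ implies~$\neg\chi$. We call
$\phi_1$ and~$\phi_2$ \emph{separable} over~$\cC$ if there is such a sentence
in~$\FO$. If no class is mentioned, $\cC$ is the class of all trees.
\end{defi}

We need three standard facts. A formula $\psi(x)$ is \emph{$d$-local} if its
quantifiers are restricted to the ball of radius~$d$ around~$x$. A \emph{basic local
sentence} of radius~$d$ states that there are $s$ vertices, at pairwise distance
greater than~$2d$, that satisfy a given $d$-local formula.

\begin{thm}[Gaifman~\cite{Gaifman}]
Every first-order sentence is equivalent to a boolean combination of basic local
sentences.
\end{thm}

\begin{lem}[cf.~\cite{EGT}]\label{lem:shallow}
Let $h<\omega$. Over the finite and infinite forests whose components have diameter
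at most~$h$, every $\MSO$-sentence is equivalent to a first-order sentence. An
$\MSO$-sentence that holds in a tree of diameter at most~$h$ holds in a finite tree.
\end{lem}

\begin{proof}
For a fixed quantifier rank, the $\MSO$-theory of a disjoint union depends only on
how many summands have each theory, counted up to a threshold. Both claims follow by
choosing roots and using induction on the height.
\end{proof}

Over forests, $\MSO$ can also quantify over colourings of the arcs with finitely many
colours: choose a root in each component, and store the colours of the two arcs of an
edge at its lower end.

We write multisets additively, with $0$ for the empty one. A \emph{grammar} has
finitely many nonterminals, among them a start symbol, and finitely many rules
$A\to m$, where $m$ is a finite multiset of nonterminals. A \emph{derivation}
from~$A$ is a finite rooted tree labelled by rules, such that the rule at the root has
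left side~$A$ and the right side of each rule is the multiset of the left sides at
its children.

\begin{thm}[\cite{Esparza,VSS}]\label{thm:euler}
A finite multiset~$x$ of rules is the multiset of labels of a derivation from the
start symbol if, and only if, the following conditions hold.
\begin{itemize}
\item \emph{Balance.} The number of occurrences of a nonterminal on left sides
  in~$x$, minus the number of its occurrences on right sides, is $1$ for the start
  symbol and $0$ for all other nonterminals.
\item \emph{Connectivity.} Every left side in~$x$ is reachable from the start symbol
  by rules in~$x$.
\end{itemize}
An existential Presburger formula defining the set of these multisets can be computed
in polynomial time.
\end{thm}

\begin{thm}[Main theorem]\label{thm:main}
It is decidable whether two given $\MSO$-sentences are separable over the class of all
trees.
\end{thm}

\section*{Part I. The main result}

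We first describe the plan of the proof. Translate the two sentences into automata
$\cA_1$ and~$\cA_2$. Suppose that they accept trees $\fT_1$ and~$\fT_2$ that agree on
all first-order sentences of some large quantifier rank. Every neighbourhood
in~$\fT_1$ resembles one in~$\fT_2$. So, besides the run of~$\cA_1$, it carries a
partial run of~$\cA_2$. We call such a pair of partial runs a section. Overlapping
sections need not agree. For instance, let $\cA_1$ and~$\cA_2$ accept the paths of
even and of odd length, respectively. Then the sections at the two ends of~$\fT_1$
count modulo~$2$ in incompatible ways.

Sections are composed of tiles, which are pairs of transitions. We shall single out a
set~$\Theta$ of frequent tiles. The remaining tiles are confined to finitely many
pieces, which occur in both trees. To increase the radius, we keep the pieces and
rebuild the rest of each tree in such a way that every vertex has a deep section made
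of frequent tiles. A game tells us when this can be done. The new neighbourhoods that
arise are again made of frequent tiles. As the other tree contains many copies of each
such tile, Theorem~\ref{thm:euler} allows us to regroup these copies into the
neighbourhoods we need.

\section{Tiles}\label{sec:tiles}

The two automata may choose different roots in an undirected tree. We therefore use a
format in which the orientation is part of the run.

Fix a threshold $c\geq2$. A \emph{tile} over a finite set of colours is a pair
$(a,f)$ of a vertex type~$a$ and a multiset~$f$ of colours. Its \emph{profile} is the
tile obtained by reducing every multiplicity greater than~$c$ to~$c$. If the arcs of a
forest are coloured, the tile of a vertex consists of its type and the colours of the
arcs at it.

\begin{defi}
(a) An \emph{automaton} has a finite set of states with priorities. For every
state~$q$ there is a \emph{downward} colour $q{\downarrow}$ and an \emph{upward}
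colour $q{\uparrow}$. These two colours are \emph{conjugate}, and they are assigned
mutually converse arc types. We write $\bar\gamma$ for the conjugate of~$\gamma$. The
automaton also has a set~$\Delta$ of profiles, each with at most one occurrence of an
upward colour.

(b) A \emph{run} on a tree gives every arc a colour of the right type such that
\begin{enumerate}
\item opposite arcs have conjugate colours, and all profiles belong to~$\Delta$;
\item for some vertex, the \emph{root}, the upward arcs are exactly those pointing
  towards it;
\item on every infinite downward path, the largest priority that occurs infinitely
  often is even.
\end{enumerate}
A tree is \emph{accepted} if it has a run.
\end{defi}

\begin{thm}[Walukiewicz~\cite{Wal}]\label{thm:automata}
For every $\MSO$-sentence one can compute a threshold and an automaton that accepts
exactly its tree models.
\end{thm}

In~\cite{Wal} the trees are rooted, and a transition is an $\MSO$-condition on the set
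of children, labelled by their states. Such a condition only counts states up to a
threshold. We obtain the format above by choosing any root, recording the type of each
edge in the label of its lower end, and then writing the state of that vertex on the
edge.

In a run we may delete, at every vertex, all but $c$ of the subtrees reached by arcs
of the same downward colour. Hence every $\MSO$-sentence that has a tree model has a
finitely branching one. Applying this to $\phi_1\wedge\neg\chi$ and
$\phi_2\wedge\chi$, we see that separability can be tested on finitely branching
trees.

\smallskip\noindent\emph{Convention.}
For the rest of Part~I we fix sentences $\phi_1,\phi_2$ and automata $\cA_1,\cA_2$
for them, with sets of profiles $\Delta_1,\Delta_2$ and a common threshold~$c$. We
call $i\in\{1,2\}$ a \emph{side}. All colourings respect arc types and give conjugate
colours to opposite arcs.

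\smallskip
A \emph{joint colour} is a pair $\alpha=(\gamma_1,\gamma_2)$ of colours of $\cA_1$
and~$\cA_2$ with the same arc type. Conjugation acts on both components. We say that
$\alpha$ is $i$-upward or $i$-downward if $\gamma_i$ is upward or downward. A
\emph{joint tile} is a tile over the joint colours whose $i$-th projection has its
profile in~$\Delta_i$, for both~$i$. This property depends only on the profile of the
tile.

A \emph{fragment} is a non-empty, finitely branching tree together with finitely many
\emph{ports}, that is, dangling arcs attached to its vertices. Ports are coloured like
arcs and count towards the tile of their vertex. Two fragments can be glued along
ports with conjugate colours.

\begin{defi}
(a) A set~$\Theta$ of profiles of joint tiles is \emph{admissible} if
\begin{enumerate}
\item for both~$i$, each profile in~$\Theta$ has exactly one occurrence of an
  $i$-upward colour;
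\item whenever $\alpha$ occurs in a profile in~$\Theta$, then $\bar\alpha$ also occurs
  in some profile in~$\Theta$.
\end{enumerate}

(b) A \emph{$\Theta$-fragment} is a finite, jointly coloured fragment all of whose
profiles belong to~$\Theta$. A joint colour~$\alpha$ is \emph{cyclic} if some
$\Theta$-fragment has a port of colour~$\alpha$ and a port of colour~$\bar\alpha$.

(c) A \emph{piece} is a finite, jointly coloured fragment in which all tiles are joint
tiles and all ports have cyclic colours.
\end{defi}

The reason for insisting on cyclic colours is that pieces can then be padded without
losing any port colour.

\begin{lem}\label{lem:padding}
Let $\Theta$ be admissible, $\Pi$ a piece, and $e<\omega$. By gluing
$\Theta$-fragments to the ports of~$\Pi$, we can obtain a finite fragment~$\Pi^+$ such
that all ports of~$\Pi^+$ are at distance greater than~$e$ from~$\Pi$, and the
multiset of port colours of~$\Pi^+$ contains that of~$\Pi$.
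\end{lem}

\begin{proof}
To each port of~$\Pi$, say of colour~$\alpha$, glue a chain of $e+1$ copies of a
fragment witnessing that $\alpha$ is cyclic. The last copy has a free port of
colour~$\alpha$, which we keep. By admissibility, every other port can be glued to a
new vertex whose tile belongs to~$\Theta$. Do this for $e$ rounds.
\end{proof}

\section{Sections}\label{sec:sections}

In this section we fix an admissible set~$\Theta$ and a side~$i$. An
\emph{$i$-fragment} is a fragment coloured with the colours of~$\cA_i$ such that all
profiles belong to~$\Delta_i$, exactly one port is upward, all upward arcs point
towards this port, and every infinite downward path satisfies the parity condition.
We call the upward port the \emph{entry} and its vertex the \emph{top}.

\begin{defi}
(a) Let $v$ be a vertex of an $i$-fragment, or of a tree with a run of~$\cA_i$. Let
$D$ be the set of descendants of~$v$ at distance less than~$r$, including $v$ itself.
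A \emph{section of depth~$r$} at~$v$ is a joint colouring of the arcs and ports at the
vertices of~$D$ such that its $i$-th component is the given colouring and all
vertices of~$D$ have profiles in~$\Theta$.

(b) Let $\alpha$ and~$\beta$ be $i$-downward joint colours. An \emph{$r$-bridge from
$\alpha$ to~$\beta$} is an $i$-fragment with exactly one port besides the entry,
called the \emph{exit}, together with a section of depth~$r$ at every vertex. We
require that the section at the top gives the entry the colour~$\bar\alpha$, and that
every section that colours the exit gives it the colour~$\beta$. An \emph{$r$-bridge
from $\alpha$ to~$0$} is defined in the same way, but has no exit.
\end{defi}

A bridge may be infinite, and its sections need not agree with each other. We want to
know whether the numbers~$r$ for which an $r$-bridge exists are bounded. In the game
below, the numerical requirement is replaced by a signal that the opponent has to give
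infinitely often. This device is known from promptness and cost
games~\cite{KPV,CL}.

\begin{prop}\label{prop:bridges}
It is decidable whether there are $r$-bridges from $\alpha$ to~$\beta$ for all~$r$.
Here $\beta=0$ is allowed.
\end{prop}

\begin{proof}
By a \emph{pair} we mean two $i$-downward joint colours with the same $i$-th
component. We define a game between Builder and Spoiler. A position is a pair, which
may carry a flag. The initial position is $(\alpha,\alpha)$, and it is flagged if
$\beta\neq0$. A round from $(\gamma,\gamma')$ has three steps.
\begin{enumerate}
\item Builder chooses a vertex type~$a$ and a finite list of pairs
  $(\delta_j,\delta_j')$ such that the tiles
  \[ \textstyle\bigl(a,\ \bar\gamma+\sum_j\delta_j\bigr)\quad\text{and}\quad
     \bigl(a,\ \bar\gamma'+\sum_j\delta'_j\bigr) \]
  have profiles in~$\Theta$. If the current position is flagged, she must either flag
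  one entry of the list or delete one entry equal to $(\beta,\beta)$.
\item Spoiler chooses a remaining entry $(\delta,\delta')$ as the new position.
\item Spoiler may announce a \emph{release}. If he does, Builder replaces
  $(\delta,\delta')$ by a pair $(\delta',\delta'')$ of her choice. The flag is not
  affected.
\end{enumerate}
A player who cannot move loses. Builder wins an infinite play if it has only finitely
many releases, or if the flag eventually disappears and the $i$-th components satisfy
the parity condition. No pair needs to be listed more than $c+1$ times. So the game
is finite, with an $\omega$-regular winning condition. By the theorem of B\"uchi and
Landweber~\cite{BL}, one of the players has a winning strategy with finite memory,
and we can compute which one. We claim that Builder wins if, and only if, there are
$r$-bridges for all~$r$.

$(\Rightarrow)$ Let Spoiler release after every $r$-th round. Unfold Builder's winning
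strategy against all his choices in step~(2), with one vertex for each move in
step~(1). Every infinite branch has infinitely many releases. Hence it satisfies the
parity condition and is not flagged forever. So the flagged path, if there is one,
ends with a deleted entry, which we take as the exit. The result is an $i$-fragment.

Let $v$ be a vertex whose depth lies in $[jr,(j+1)r)$. Below~$v$, use the second
components of the pairs up to the next release, and the first components from there
up to the release after it. These colourings agree on the edges where they meet. Thus
we obtain a section of depth~$r$ at~$v$. The conditions on entry and exit hold because
the pairs there are $(\alpha,\alpha)$ and $(\beta,\beta)$.

$(\Leftarrow)$ Suppose that Spoiler has a winning strategy with finite memory.
Consider the finite graph of positions and memory states that are reachable under
this strategy. Each of its cycles contains a release, since otherwise Builder could
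repeat the cycle forever and win. Hence there is a number~$M$ such that every
$M$~consecutive rounds contain a release.

Take a $2M$-bridge, and let Builder walk down this bridge while holding two of its
sections. Initially both are the section at the top. In step~(1) she lists the colours
that the two sections give to the downward arcs and ports at the current vertex. She
uses the flag to mark the way to the exit, and she deletes the exit when she reaches
it. After a release she drops the older section and takes up the section at the vertex
just entered. Each section is used for at most $2M$ rounds, so she can always move. An
infinite play follows a downward path of the bridge, and is therefore won by Builder.
This contradicts the choice of Spoiler's strategy.
\end{proof}

We write $\alpha\leadsto_i\beta$ if there are $r$-bridges from $\alpha$ to~$\beta$ for
all~$r$. Sections can be truncated, and there are only finitely many triples
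$(i,\alpha,\beta)$. Hence there is a number $r_0\geq1$, depending on~$\Theta$, such
that on either side
\begin{equation}\label{eq:r0}
  \text{the existence of an $r_0$-bridge from $\alpha$ to $\beta$ implies }
  \alpha\leadsto_i\beta .
\end{equation}

\section{Certificates}\label{sec:certificates}

For an admissible set~$\Theta$ and a list of pieces $\Pi_1,\dots,\Pi_k$, we define a
grammar~$G_i$ that assembles runs of~$\cA_i$ from tiles, bridges and pieces. Its
nonterminals are a start symbol, the $i$-downward joint colours, and the profiles
in~$\Theta$. There are three kinds of rules.
\begin{itemize}
\item \emph{Tile rules.} For $\theta=(a,\bar\alpha+f)\in\Theta$, where $\bar\alpha$ is
  the $i$-upward colour, we have
  \[ \alpha\to\theta+f,\qquad \theta\to0,\qquad
     \theta\to\theta+\beta\quad\text{for each $\beta$ with $f(\beta)=c$.} \]
  Together, these rules generate the finite tiles with profile~$\theta$.
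\item \emph{Bridge rules.} We have $\alpha\to\beta$ whenever $\alpha\leadsto_i\beta$,
  including the case $\beta=0$.
\item \emph{Piece rules.} Every edge of a piece is $i$-upward at exactly one of its
  ends, and every tile has at most one $i$-upward colour. By counting, a piece has
  either exactly one $i$-upward port, or no such port and exactly one vertex without
  an $i$-upward colour. The left side of its rule is $\alpha$ if it has an $i$-upward
  port of colour~$\bar\alpha$, and the start symbol otherwise. The right side is the
  multiset of the colours of its $i$-downward ports. The rules of
  $\Pi_1,\dots,\Pi_k$ are regarded as distinct.
\end{itemize}

\begin{defi}
An \emph{$N$-certificate} for~$\Theta$ consists of a finite list of pieces and, for
both~$i$, a derivation from the start symbol of~$G_i$ that uses every piece rule
exactly once and every tile rule at least $N$~times. The \emph{surplus} of the
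certificate is $N/(p+1)$, where $p$ is the total number of ports of its pieces.
\end{defi}

Padding a piece consumes a fixed number of tiles for each of its ports. When the
degree is unbounded, the number of ports may have to grow with~$N$, so a large~$N$
need not give a large surplus. For this reason we isolate the ports whose padding
costs nothing.

\begin{defi}
(a) A joint colour~$\beta$ is \emph{free} if, for both~$i$, it is $i$-downward and
every nonterminal reachable from~$\beta$ by tile rules of~$G_i$ has a derivation that
uses only tile rules and bridge rules.

(b) The set~$\Theta$ is \emph{certified} if there is a number~$p$ such that, for
every~$N$, there is an $N$-certificate for~$\Theta$ whose pieces have altogether at
most $p$ ports of colours that are not free.
\end{defi}

\begin{prop}\label{prop:sound}
If some admissible set is certified, then $\phi_1$ and~$\phi_2$ are not separable.
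\end{prop}

\begin{proof}
Let $\Theta$ be certified, with bound~$p$, and let $\chi$ be a first-order sentence.
We construct trees $\fT_i\models\phi_i$ that agree on~$\chi$. We may assume that
$\chi$ is a boolean combination of basic local sentences, each of radius at most~$d$
and asking for at most $s$ vertices.

Let $\psi(x)$ be one of the local formulae in~$\chi$. A \emph{sample} for~$\psi$ is a
$\Theta$-fragment with a vertex~$x$ such that all vertices are within distance~$d$
of~$x$, all ports are at distance exactly~$d$ from~$x$, and $\psi(x)$ holds. Choose
one sample for every $\psi$ that has one.

\smallskip\noindent\emph{Regrouping.}
Take an $N$-certificate as in the definition, for a number~$N$ to be fixed in a
moment. Pad its pieces by Lemma~\ref{lem:padding} with $e:=5d$, using the same padding
at all ports of the same colour. Associate rules with the padded pieces and with the
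samples in the same way as with pieces. Now modify the multiset of rules of the
derivation in~$G_i$ as follows.
\begin{enumerate}
\item Replace the rule of each piece~$\Pi$ by that of~$\Pi^+$.
\item For each port of a piece whose colour is not free, remove the tile rules that
  generate its padding.
\item Let a port of a piece have a free colour~$\beta$. Its padding ends in one port
  of colour~$\beta$ and in further ports, whose colours are reachable from~$\beta$ by
  tile rules. For each of these further ports, add the rules of a derivation from its
  colour that uses only tile rules and bridge rules.
\item For each chosen sample, add $s$ copies of its rule, and remove $s$ copies of the
  tile rules that generate it.
\end{enumerate}
The number of rules removed depends only on $p$, the paddings and the samples. We
choose $N$ larger than this number.

The new multiset is balanced. Each sample, and each padding in~(2), has the same net
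effect as the rules removed for it. Each padding in~(3) has net effect zero together
with the derivations added for it. Connectivity is also preserved: all tile rules and
bridge rules that were present are still present; the rule of~$\Pi^+$ has the same
left side as that of~$\Pi$ and a right side containing the old one; the left side of a
sample is the left side of a tile rule; and the derivations in~(3) start at ports of
padded pieces.

By Theorem~\ref{thm:euler}, the new multiset belongs to a derivation. Glue together
the tiles, samples and padded pieces of this derivation, using a $(2d+1)$-bridge for
every bridge rule. We obtain a finitely branching tree~$\fT_i$. Its $\cA_i$-colouring
is a run, because every infinite downward path eventually stays inside one bridge. So
$\fT_i\models\phi_i$. The root of this run lies in a piece.

\smallskip\noindent\emph{Sections in $\fT_i$.}
Let $r\leq2d+1$, and let $v$ be a vertex none of whose descendants at distance less
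than~$r$ lies in an unpadded piece. We claim that there is a section of depth~$r$
at~$v$. Moreover, unless $v$ is a non-top vertex of a bridge, this section can be
chosen to give the upward arc at~$v$ the joint colour that was used for gluing. This
follows by induction on~$r$. If $v$ is outside the bridges, combine its tile with
sections of depth $r-1$ at its children. If $v$ lies in a bridge, truncate its section
in that bridge to depth~$r$ and, if necessary, continue it beyond the exit by a
section of smaller depth.

\smallskip\noindent\emph{Comparing the trees.}
Call a vertex \emph{near} if it is within distance~$3d$ of an unpadded piece, and
\emph{far} otherwise. A far vertex~$x$ has an ancestor at distance~$d$. By the claim,
this ancestor has a section of depth $2d+1$, and this section covers the ball of
radius~$d$ around~$x$. Consequently, if a far vertex satisfies~$\psi$, then $\psi$ has
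a sample.

Consider a basic local sentence in~$\chi$, with local formula~$\psi$. If $\psi$ has a
sample, both trees contain $s$ disjoint copies of it. These copies are balls of
radius~$d$, so the sentence holds in both trees. If $\psi$ has no sample, only near
vertices satisfy it. The ball of radius~$2d$ around a near vertex lies inside a padded
piece, and both trees contain the same padded pieces. Hence there is a bijection
between the near vertices of $\fT_1$ and those of~$\fT_2$ that preserves~$\psi$ and
all distances up to~$2d$. Again the two trees agree on the sentence. Thus they agree
on~$\chi$.
\end{proof}

\section{Extracting certificates}\label{sec:complete}

For the converse we need a set of frequent tiles that does not depend on the radius.
We read it off from a single limit structure that carries the colourings of both
automata.

\begin{lem}\label{lem:limit}
If $\phi_1$ and~$\phi_2$ are not separable, there is a forest~$\fF$ with arc
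colourings $\varrho_1,\varrho_2$ such that, for both~$i$, every first-order sentence
true in $(\fF,\varrho_i)$ is true in some finitely branching tree equipped with a run
of~$\cA_i$.
\end{lem}

\begin{proof}
Represent the colours of the two automata by disjoint sets of binary relation symbols.
Let $\Gamma_i$ be the set of first-order sentences true in all finitely branching
trees with a run of~$\cA_i$. If $\Gamma_1\cup\Gamma_2$ were inconsistent, compactness
and Craig's interpolation theorem would yield a separator. So it has a model. This
model is a forest, since $\Gamma_i$ excludes cycles of every length. If a sentence
holds in $(\fF,\varrho_i)$, its negation is not in~$\Gamma_i$, which is the property
claimed.
\end{proof}

Fix such a forest~$\fF$, and colour it jointly by $(\varrho_1,\varrho_2)$. The
following facts are first-order expressible and therefore hold in~$\fF$: every vertex
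has a joint tile and, for each~$i$, exactly one vertex has no $i$-upward arc. Call a
set of vertices \emph{bounded} if it is contained in a finite union of balls. Let
$\Theta$ be the set of those profiles whose occurrences form an unbounded set.

\begin{lem}\label{lem:cores}
The set~$\Theta$ is admissible. There are numbers $k,h\geq1$, vertices
$u_1,\dots,u_k$, and disjoint connected sets $K_1,\dots,K_k$ in~$\fF$ such that
\begin{enumerate}
\item $K_j$ contains~$u_j$ and lies within distance~$h$ of~$u_j$;
\item every vertex outside these sets has its profile in~$\Theta$;
\item every arc leaving one of these sets has a cyclic colour.
\end{enumerate}
\end{lem}

\begin{proof}
A profile without an $i$-upward colour occurs at most once, so it is not in~$\Theta$.
If $\alpha$ occurs in a profile in~$\Theta$, the targets of the arcs of colour~$\alpha$
form an unbounded set. As there are finitely many profiles, some profile
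containing~$\bar\alpha$ belongs to~$\Theta$.

The vertices with profiles outside~$\Theta$ form a non-empty bounded set. This set
meets finitely many components of~$\fF$, and in the $j$-th of them it is contained in
a ball~$B_j$, with centre~$u_j$ say. Let $K_j$ consist of~$B_j$ and all vertices that
are reached from~$B_j$ by an outward path without an arc of cyclic colour. Then (2)
and~(3) hold. If two arcs of an outward path have the same colour, this colour is
cyclic, since the profiles of the vertices between them can be glued to a
$\Theta$-fragment (here we use $c\geq2$). Hence $K_j$ has bounded radius.
\end{proof}

The sets~$K_j$ may be infinite. Let $n_j(\beta)\in\omega\cup\{\infty\}$ be the number
of arcs of colour~$\beta$ that leave~$K_j$. We call a finite multiset~$m$ an
\emph{approximation} of~$n_j$ if $m(\beta)=n_j(\beta)$ whenever this number is finite,
and $m(\beta)>k$ otherwise. A multiset of port colours with at most one $i$-upward
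element determines a rule on side~$i$, just as for pieces. The next lemma is the main
step.

\begin{lem}\label{lem:derivation}
For every side~$i$ and every~$N$, there are approximations $m_1,\dots,m_k$ of
$n_1,\dots,n_k$ and a derivation from the start symbol that uses the rule of each
$m_j$ exactly once, uses only tile rules and bridge rules otherwise, and generates at
least $N$ tiles of every profile in~$\Theta$.
\end{lem}

\begin{proof}
For each $\theta\in\Theta$, mark $N$ vertices of~$\fF$ with profile~$\theta$ outside
the sets~$K_j$. Let $W$ consist of the marked vertices and $u_1,\dots,u_k$. With $r_0$
as in~\eqref{eq:r0}, set
\[ \ell:=h+2r_0 \qquad\text{and}\qquad b:=2\,|W|\,(2\ell+1). \]
By an \emph{extension on~$X$} we mean a joint colouring of the arcs at the vertices
of~$X$ whose $i$-th component is the given $\cA_i$-colouring. The structure
$(\fF,\varrho_i)$, with names for the elements of~$W$, has the following two
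properties.
\begin{enumerate}
\item[(A)] On the set of vertices within distance~$b$ of~$W$ there are an extension and
  disjoint connected sets $K'_j\ni u_j$ as follows. Each $K'_j$ lies within
  distance~$h$ of~$u_j$ and contains no marked vertex. The colours of the arcs
  leaving~$K'_j$ occur exactly $n_j(\beta)$ times if this number is finite, and more
  than $k$ times otherwise. All vertices outside the sets~$K'_j$ have profiles
  in~$\Theta$, and each marked vertex has the profile for which it was marked.
\item[(B)] Every ball of radius~$b$ has an extension in which all vertices at distance
  greater than~$h$ from $u_1,\dots,u_k$ have profiles in~$\Theta$.
\end{enumerate}
Both are assertions that certain first-order definable forests of bounded diameter
satisfy an $\MSO$-sentence. By Lemma~\ref{lem:shallow}, they are first-order
expressible. Lemma~\ref{lem:limit} therefore gives a finitely branching tree~$\fT$
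with a run of~$\cA_i$ and a set of named vertices, again called~$W$, that satisfies
(A) and~(B). From now on we work in~$\fT$. Let $m_j$ be the multiset of colours of the
arcs leaving~$K'_j$. The root of~$\fT$ cannot receive a profile in~$\Theta$. By~(B) it
is within distance~$h$ of some~$u_j$, and so by~(A) it lies in one of the sets~$K'_j$.

\smallskip\noindent\emph{A common colouring.}
Let $W^*$ be the closure of~$W$ under lowest common ancestors. Then
$|W^*|\leq2|W|$. Let $U$ be the set of vertices within distance~$\ell$ of~$W^*$. Every
component of~$U$ has diameter at most~$b$. On the components that meet~$W$ we use the
extension from~(A). Every other component is at distance greater than~$h$ from
$u_1,\dots,u_k$, and there we use an extension from~(B). No edge joins two components
of~$U$, so these choices do not conflict. We obtain an extension~$\sigma$ on~$U$ in
which every vertex outside the sets~$K'_j$ has its profile in~$\Theta$.

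\smallskip\noindent\emph{Cutting the tree.}
The set $S:=W^*\cup K'_1\cup\dots\cup K'_k$ is finite and contains the root. Let $C$
be a component of $\fT\smallsetminus S$. The parent of its top vertex lies in~$S$. At
most one downward arc leads from~$C$ into~$S$. Indeed, there is a vertex of~$W$ below
every such arc, so two such arcs would produce a vertex of~$W^*$ inside~$C$. Hence $C$
is an $i$-fragment with at most one port besides its entry.

We claim that $C$ is an $r_0$-bridge for the port colours given by~$\sigma$. If
$v\in C$ is within distance $h+r_0$ of~$W^*$, we take the restriction of~$\sigma$ as
its section. This case covers the top of~$C$, as well as every vertex whose section
colours the exit. For every other vertex of~$C$, a section is provided by~(B). This
proves the claim. By~\eqref{eq:r0}, the component~$C$ corresponds to a bridge rule.

We obtain the desired derivation by using this bridge rule for each component~$C$, the
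rule of~$m_j$ for~$K'_j$, and tile rules for each remaining vertex of~$S$. The
remaining vertices include the marked ones.
\end{proof}

We say that a nonterminal is \emph{erasable} on side~$i$ if it has a derivation that
uses only tile rules and bridge rules.

\begin{lem}\label{lem:erasable}
Let $i$ be a side, and let $\theta=(a,\bar\alpha+f)\in\Theta$, where $\bar\alpha$ is
the $i$-upward colour.
\begin{enumerate}
\item[\textup{(a)}] If $f(\beta)=c$, then $\beta$ is erasable.
\item[\textup{(b)}] If $\alpha$ is erasable and $f(\beta)>0$, then $\beta$ is erasable.
\end{enumerate}
Furthermore, every colour~$\beta$ with $n_j(\beta)=\infty$ for some~$j$ is free.
\end{lem}

\begin{proof}
Take a derivation from Lemma~\ref{lem:derivation} with $N>k(k+1)$. We view it as a
tree whose nodes are tiles, bridges and $k$ \emph{special} nodes, which carry the
rules of $m_1,\dots,m_k$.

(a) Fewer than $k$ nodes have two children whose subtrees both contain a special node.
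Every tile of profile~$\theta$ has at least $c\geq2$ children for~$\beta$. So one such
child has no special node in its subtree.

(b) For each of $N$ tiles of profile~$\theta$, choose a child for~$\beta$. If the
subtree of one of these children contains no special node, we are done. Otherwise,
some special node lies in the subtrees of at least $k+2$ chosen children. The
corresponding tiles lie on one path, and this path passes through their chosen
children. For consecutive tiles $t,t'$ among them, consider the subtree of the chosen
child of~$t$ with the subtree of~$t'$ removed. These are at least $k+1$ disjoint parts,
so one of them contains no special node. In this part, put an erasing derivation
for~$\alpha$ in the place of the subtree of~$t'$. The result shows that $\beta$ is
erasable.

Finally, let $n_j(\beta)=\infty$. Then $m_j(\beta)>k\geq1$. So $\beta$ is $i$-downward,
and one of the corresponding subtrees contains no special node. Thus $\beta$ is
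erasable. By~(b), so is every colour reachable from~$\beta$ by tile rules. The
nonterminals $\theta\in\Theta$ are erasable by the rule $\theta\to0$. As this holds on
both sides, $\beta$ is free.
\end{proof}

\begin{prop}\label{prop:complete}
If $\phi_1$ and~$\phi_2$ are not separable, then some admissible set is certified.
\end{prop}

\begin{proof}
We use the set~$\Theta$ defined above. Given~$N\geq1$, take derivations for both sides
from Lemma~\ref{lem:derivation}. They use all rules $\alpha\to\theta+f$ and
$\theta\to0$ at least $N$ times. By Lemma~\ref{lem:erasable}\,(a), we can insert $N$
applications of every rule $\theta\to\theta+\beta$ and erase the new occurrences
of~$\beta$.

The set~$K_j$, with the arcs leaving it regarded as ports, is a tree of bounded
diameter. All its tiles are joint tiles, and all its ports have cyclic colours. By
Lemma~\ref{lem:shallow}, there is a finite tree with the same two properties that has
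exactly $n_j(\beta)$ ports of colour~$\beta$ if this number is finite, and otherwise
at least as many as both approximations of~$n_j$. This is a piece~$\Pi_j$. In both
derivations, replace the rule of the approximation by that of~$\Pi_j$. The additional
ports have free colours, so they can be erased.

We have obtained an $N$-certificate. The number of ports whose colour is not free is
at most the sum of the finite numbers $n_j(\beta)$, which does not depend on~$N$.
\end{proof}

\section{The decision procedure}\label{sec:decision}

Let $\Theta$ be admissible. We can compute the bridge rules by
Proposition~\ref{prop:bridges}. The free colours are then found by an emptiness test
for grammars. A colour is cyclic if, and only if, it lies on a cycle of the graph that
has an edge from $\alpha$ to~$\beta$ whenever some profile in~$\Theta$ contains
$\bar\alpha+\beta$. It remains to deal with the unbounded lists of pieces.

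\begin{lem}\label{lem:presburger}
One can compute an existential Presburger formula $\Phi_\Theta(N,p)$ stating that
$\Theta$ has an $N$-certificate whose pieces have at most $p$ ports of colours that
are not free.
\end{lem}

\begin{proof}
The \emph{vector} of a piece records its number of ports of each colour and, for
both~$i$, its number of vertices without an $i$-upward colour. It determines the rules
of the piece on both sides. Pieces are generated by a grammar: start with any joint
tile, and either continue each open arc by another joint tile or, if its colour is
cyclic, declare it a port. Large multiplicities are produced as in the tile rules. By
Theorem~\ref{thm:euler}, the set~$V$ of vectors of pieces has an existential
Presburger definition. So has the set~$V^*$ of finite sums of such vectors, since we
can let the grammar start any number of pieces.

Now apply the criterion of Theorem~\ref{thm:euler} to the two derivations of a
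certificate. Balance depends on the pieces only through the sum of their vectors. So
do the set of left sides that occur and the number of ports that are not free. If
there are $n$ joint colours, then at most $n$ pieces are needed to witness
connectivity on each side. Hence $\Phi_\Theta$ can quantify over at most $2n$ vectors
in~$V$, one vector in~$V^*$ for the remaining pieces, and the multiplicities of the
tile rules and bridge rules on both sides. It states balance, the bounds $N$ and~$p$,
and that every left side that occurs is reachable without the remaining pieces.
Reachability is expressed by guessing distances from the start symbol.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the automata $\cA_1$ and~$\cA_2$. By Propositions~\ref{prop:sound}
and~\ref{prop:complete}, the two sentences are not separable if, and only if, the
Presburger sentence $\exists p\,\forall N\,\Phi_\Theta(N,p)$ is true for one of the
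finitely many admissible sets~$\Theta$. Presburger arithmetic is decidable.
\end{proof}

If a separator exists, we can find one by enumeration, because the $\MSO$-theory of
trees is decidable.

\section*{Part II. Ramifications}

The main theorem allows arbitrary $\MSO$-sentences on both sides. It therefore
relativises to definable classes of trees. It also applies to logics over arbitrary
structures, provided that their models can be unravelled into trees.

\section{Tree languages}\label{sec:languages}

\begin{cor}\label{cor:classes}
Let $\cC$ be an $\MSO$-definable class of trees, or the class of finite members of such
a class. Separability and first-order definability over~$\cC$ are decidable for
$\MSO$-formulae, also in the presence of free variables.
\end{cor}

\begin{proof}
Replace the free variables by unary predicates, and require those for first-order
variables to be singletons. Add the definition of~$\cC$ to both sentences. In the
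finite case, also add the $\MSO$-sentence stating that there is no infinite path. This
suffices because separability can be tested on finitely branching trees, and such a
tree without an infinite path is finite. Finally, $\phi$ is first-order definable if,
and only if, it is separable from~$\neg\phi$.
\end{proof}

For finite ranked trees, this decides separability by locally threshold testable
languages. For labellings of the infinite binary tree, it decides first-order
definability and separability of Rabin-recognisable languages. It also contains the
decidability results for first-order logic in~\cite{BS} and for locally threshold
testable separators in~\cite{PRZ}.

Over trees, boundedness of an induction and definability of its fixed point are
different properties. The first one is the subject of~\cite{BOW}. Since the least fixed
point of an $\MSO$-formula is $\MSO$-definable, we can now decide the second.

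\begin{cor}
Given an $\MSO$-formula $\phi(X,x)$ that is positive in~$X$, it is decidable whether
its least fixed point is first-order definable over all trees, and whether it is so
over all finite trees.\qed
\end{cor}

\section{Modal and guarded fixed-point logics}\label{sec:modal}

A formula of basic modal logic sees only a bounded neighbourhood of the initial state,
and the algorithms of~\cite{Otto99,JK} depend on this. With the global modality, which
quantifies over all states, a separator can inspect every neighbourhood. This is the
situation of Part~I. We use the standard unravelling technique for upgrading
bisimulation equivalence to first-order equivalence (cf.~\cite{Otto04}).

\begin{thm}\label{thm:modal}
Let $\phi_1,\phi_2$ be formulae of the $\mu$-calculus with converse modalities and the
global modality. Over the class of all pointed transition systems, they are separable
by a first-order formula if, and only if, they are separable by a fixed-point-free
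formula of this calculus. This property is decidable. The same holds without converse
modalities.
\end{thm}

\begin{proof}
A \emph{move} is a transition relation, the converse of one (if converse modalities are
allowed), or the universal relation. A \emph{code} is a rooted tree, given by its child
relation, in which every vertex is labelled by a set of propositions and every
non-root vertex is labelled by a move. A code describes a transition system on its
vertices, with the root as initial state. The move of a vertex specifies the transition
between this vertex and its parent, where the universal move specifies no transition.
Decoding is a first-order interpretation, and the class~$L_i$ of codes of models
of~$\phi_i$ is effectively $\MSO$-definable.

A fixed-point-free separator gives a first-order separator of $\phi_1$ and~$\phi_2$,
which in turn gives one of $L_1$ and~$L_2$. By Corollary~\ref{cor:classes}, it remains
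to show that $L_1$ and~$L_2$ are not separable if there is no fixed-point-free
separator.

In this case there are, for every~$d$, pointed models $\fM_i\models\phi_i$ that satisfy
the same fixed-point-free formulae of modal depth $2d+2$. Let $\kappa$ be an infinite
cardinal that is at least as large as both models. Unravel $\fM_i$ along all moves,
taking $\kappa$ copies of each successor. We obtain a code~$\fT_i$. The projection from
the decoded system onto~$\fM_i$ is a surjective bisimulation for all moves. Hence
$\fT_i\in L_i$. By induction on the depth, the truncations of $\fT_1$ and~$\fT_2$ at
depth $2d+2$ are isomorphic.

Consider a basic local sentence of radius at most~$d$, with local formula~$\psi$.
Suppose that, in one of the trees, $\psi$ holds at a vertex~$x$ of depth greater
than~$d$. The ancestor of~$x$ at distance $d+1$ represents a state that is also
represented by $\kappa$ children of the root, because of the universal move. So $\psi$
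holds at infinitely many vertices of depth $d+2$ whose balls of radius~$d$ are disjoint.
These balls lie in the common truncation, and therefore the sentence holds in both
trees. Otherwise, all witnesses of~$\psi$ in both trees have depth at most~$d$, and the
isomorphism shows again that the trees agree on the sentence. As $d$ was arbitrary,
Gaifman's theorem implies that $L_1$ and~$L_2$ are not separable.
\end{proof}

Guarded fixed-point logic $\mu\GF$ extends the guarded fragment $\GF$. It is invariant
under guarded bisimulation, and it translates effectively into guarded second-order
logic~\cite{GHO}.

\begin{cor}
Over vocabularies of arity at most two, two $\mu\GF$-sentences are first-order separable
over all structures if, and only if, they are separable in~$\GF$. This property is
decidable.
\end{cor}

\begin{proof}
Repeat the preceding proof with vertex types as propositions, and with the arc types and
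the universal relation as moves. The projection from the decoded unravelling is now a
guarded bisimulation. Every guarded set of a decoded structure is a vertex or an edge of
the code, so guarded second-order logic translates into $\MSO$ on codes. Finally, a modal
separator $\chi(x)$ for these moves can be written in~$\GF$, and then
$\exists x\,(x=x\wedge\chi(x))$ is a separating $\GF$-sentence.
\end{proof}

\section*{Part III. Complexity}

\section{Automata as input}\label{sec:complexity}

For $\MSO$-sentences the separation problem is non-elementary, since a sentence is
separable from itself only if it is unsatisfiable. On binary trees, the cost lies in
the translation into automata.

\begin{thm}
First-order separability is \textsc{coNP}-complete for nondeterministic automata on
finite words, for nondeterministic automata on finite binary trees, and for
nondeterministic parity automata on the infinite binary tree.
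\end{thm}

\begin{proof}
We first show that inseparability is in \textsc{NP}. The given automata translate into
our format in polynomial time, with all priorities odd in the finite cases. As vertices
have degree at most three, there are only polynomially many joint tiles. We guess an
admissible set~$\Theta$.

Each game in Proposition~\ref{prop:bridges} now has polynomial size. It becomes a
parity game of polynomial size if we record the largest priority since the last
release, counting flagged positions as priority~$1$. We emit this priority at each
release, and priority~$0$ in all other rounds. By guessing and checking a positional
strategy for the winner of each game, we determine the bridge rules. The free colours,
the cyclic colours and the formula $\Phi_\Theta(N,p)$ can then be computed in polynomial
time.

The formula~$\Phi_\Theta$ is a projection of a finite union of systems of linear
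inequalities over the natural numbers, each of polynomial size. Hence
$\exists p\,\forall N\,\Phi_\Theta$ holds if, and only if, one of these systems has
solutions with a fixed value of~$p$ and arbitrarily large~$N$. After introducing slack
variables, Dickson's lemma shows that this happens exactly when the system has a solution
and its homogeneous part has a solution with $p=0$ and $N>0$. We guess the system and test
both conditions, which are instances of integer linear programming.

A \textsc{coNP} lower bound for words appears in~\cite{PRZ}. For completeness, here is a
short reduction from \textsc{Exact Cover}. Let $S_1,\dots,S_m$ be subsets of
$U=\{1,\dots,n\}$. For $S=\{s_1<\dots<s_k\}$, let $E(S):=s_1\#^+\cdots s_k\#^+$, and put
\[ L_1:=\#^+E(U),\qquad
   L_2:=\#^+(\varepsilon+E(S_1))\cdots(\varepsilon+E(S_m)). \]
If there is no exact cover, the sentence stating that every letter of~$U$ occurs exactly
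once is a separator. If there is one, take words from $L_1$ and~$L_2$ in which every letter
of~$U$ occurs once and all blocks of~$\#$ have the same large length. These words agree on
all basic local sentences of a given radius and size, so the languages are not separable.
For trees, write the word along the leftmost branch and give all other vertices a blank
label. In the finite case the other vertices are leaves. The same argument applies.
\end{proof}

Our proof depends on Lemma~\ref{lem:shallow}, which transfers colourings between
first-order equivalent neighbourhoods. This transfer fails for unranked trees with both
the child and the next-sibling relation, and for structures of bounded tree-width. We
leave first-order separation open for these two classes, and also for $\mu\GF$ over
vocabularies of larger arity.

\begin{thebibliography}{99}

\bibitem{BS} M.~Benedikt and L.~Segoufin.
Regular tree languages definable in FO and in FO$_{\mathit{mod}}$.
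\emph{ACM Trans. Comput. Log.} 11(1), 2009.

\bibitem{BOW} A.~Blumensath, M.~Otto, and M.~Weyer.
Decidability results for the boundedness problem.
\emph{Log. Methods Comput. Sci.} 10(3:2), 2014.

\bibitem{Boj07} M.~Boja\'nczyk.
A new algorithm for testing if a regular language is locally threshold testable.
\emph{Inform. Process. Lett.} 104, 2007.

\bibitem{Boj17} M.~Boja\'nczyk.
It is undecidable if two regular tree languages can be separated by a deterministic
tree-walking automaton. \emph{Fund. Inform.} 154, 2017.

\bibitem{BL} J.~R. B\"uchi and L.~H. Landweber.
Solving sequential conditions by finite-state strategies.
\emph{Trans. Amer. Math. Soc.} 138, 1969.

\bibitem{CS} L.~Clemente and M.~Skrzypczak.
Deterministic and game separability for regular languages of infinite trees.
In \emph{Proc. ICALP}, 2021.

\bibitem{CL} T.~Colcombet and C.~L\"oding.
Regular cost functions over finite trees. In \emph{Proc. LICS}, 2010.

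\bibitem{EGT} M.~Elberfeld, M.~Grohe, and T.~Tantau.
Where first-order and monadic second-order logic coincide. In \emph{Proc. LICS}, 2012.

\bibitem{Esparza} J.~Esparza.
Petri nets, commutative context-free grammars, and basic parallel processes.
\emph{Fund. Inform.} 31, 1997.

\bibitem{Gaifman} H.~Gaifman.
On local and non-local properties.
In \emph{Proc. Herbrand Symposium, Logic Colloquium '81}. North-Holland, 1982.

\bibitem{GS} J.~Goubault-Larrecq and S.~Schmitz.
Deciding piecewise testable separability for regular tree languages.
In \emph{Proc. ICALP}, 2016.

\bibitem{GHO} E.~Gr\"adel, C.~Hirsch, and M.~Otto.
Back and forth between guarded and modal logics.
\emph{ACM Trans. Comput. Log.} 3(3), 2002.

\bibitem{JK} J.~C. Jung and J.~Ko{\l}odziejski.
Modal separation of fixpoint formulae. In \emph{Proc. STACS}, 2025.

\bibitem{KPV} O.~Kupferman, N.~Piterman, and M.~Y. Vardi.
From liveness to promptness. \emph{Form. Methods Syst. Des.} 34, 2009.

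\bibitem{Otto99} M.~Otto.
Eliminating recursion in the $\mu$-calculus. In \emph{Proc. STACS}, 1999.

\bibitem{Otto04} M.~Otto.
Modal and guarded characterisation theorems over finite transition systems.
\emph{Ann. Pure Appl. Logic} 130, 2004.

\bibitem{PRZ} T.~Place, L.~van Rooijen, and M.~Zeitoun.
On separation by locally testable and locally threshold testable languages.
\emph{Log. Methods Comput. Sci.} 10(3), 2014.

\bibitem{PS} T.~Place and L.~Segoufin.
A decidable characterization of locally testable tree languages.
\emph{Log. Methods Comput. Sci.} 7(4), 2011.

\bibitem{VSS} K.~N. Verma, H.~Seidl, and T.~Schwentick.
On the complexity of equational Horn clauses. In \emph{Proc. CADE}, 2005.

\bibitem{Wal} I.~Walukiewicz.
Monadic second-order logic on tree-like structures.
\emph{Theoret. Comput. Sci.} 275, 2002.

\end{thebibliography}

\end{document}
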